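# Simulating Noisy and Imperfect Causally Agnostic Measurements Through Interferometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A measurement of quantum systems in spacetime is causally agnostic if the order in which its probe meets them does not matter. Lie and Kwon identified such measurements with interferometry, assuming Hamiltonian couplings, exact commutation and a finite-dimensional probe. We remove all three assumptions. For couplings given by arbitrary channels, an instrument is causally agnostic if and only if discarding its outcome leaves a mixture of product channels, and if and only if an interferometer with local ancillas implements it. When exchanging two couplings has an effect of size at most $\varepsilon$, an interferometer reproduces the measurement exactly, apart from a heralded failure of probability $O(\varepsilon^{2/3})$. The bound is independent of the probe, and the exponent $2/3$ is optimal. For unitary couplings with commutators of norm at most $\varepsilon$, ancillas are unnecessary and the optimal failure probability is linear in $\varepsilon$ up to logarithmic factors. The proof also yields a sharp stability theorem for the quantum de Finetti representation.

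---

A state that describes space and time on an equal footing should be measurable without knowing how the measured regions are causally related. Process matrices and combs describe the response of such regions to arbitrary interventions [1,2], while states over time compress their correlations into an operator on the systems themselves [3]. Lie and Kwon connected these descriptions through *causally agnostic* measurements [4]. They proved that order-independent couplings to a probe are those of an interferometer, and used the interference term to define the quantum state over spacetime (QSOST).

Later work has determined which bipartite QSOSTs admit a given temporal order [5], and which reference arms identify the underlying process [6]. These results take the interferometer as given. To our knowledge, its justification remains the theorem of Ref. [4], which concerns exactly commuting Hamiltonians on a finite-dimensional probe. That argument does not survive imperfections. Noisy couplings can commute without preserving any set of arms (Example 1), and almost commuting unitaries can be far from all commuting ones [7].

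In this work, we show that the equivalence survives at the level of the measurement performed. We classify all causally agnostic instruments, allowing arbitrary noise and arbitrary probes. We then determine how well an interferometer simulates a measurement whose order independence is only approximate.

*Probes and order defect—* Consider $n$ regions, each of which receives and returns a $d$-dimensional system $A_i$. A *scheme* consists of a probe $R$ with a separable Hilbert space, an initial state $\sigma_R$, a channel $\Phi_i$ on $A_iR$ for each region, and a finite POVM $\{\Pi_o\}$ on $R$. It realizes the instrument

$$
\mathcal M_o(\rho)=\operatorname{Tr}_R\big[\Pi_o\,\Phi_n\circ\cdots\circ\Phi_1(\rho\otimes\sigma)\big],\qquad \mathcal M=\sum_o\mathcal M_o .
$$

The instrument fixes the outcome probabilities for every black box that can be probed in this order [1,2].

**Definition 1.** The *order defect* of a scheme is

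$$
\varepsilon=\max_{i,k}\big\|\Phi_i^{AR}\circ\Phi_k^{BR}-\Phi_k^{BR}\circ\Phi_i^{AR}\big\|_\diamond ,
$$

where $A$ and $B$ are two distinct systems. The scheme is *causally agnostic* if $\varepsilon=0$.

The maximum includes $i=k$. This is the no-orchestration condition of Ref. [4], under which any region may use any admissible coupling.

An *interferometer* is a scheme whose probe has finitely many arms $|g\rangle$ and starts in $\sum_g\sqrt{p_g}|g\rangle$. In arm $g$, region $i$ applies a unitary $V_{g,i}$ to $A_i$ and a fresh local ancilla, which is then discarded, as in the interferometry of channels [8]. The *ancilla-free* case is the multi-arm interferometer of Ref. [4].

*Noisy causally agnostic measurements—* Let $\mathcal L$ be the convex hull of the product channels on $A_1\cdots A_n$, that is, local operations with shared randomness. Let $\mathcal L_u$ be the convex hull of the product unitary channels.

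**Theorem 1.** For an instrument $\{\mathcal M_o\}$, the following are equivalent.

- (a) A causally agnostic scheme realizes it.
- (b) $\mathcal M\in\mathcal L$.
- (c) An interferometer realizes it.

At most $d^{8n}$ arms are needed, and the ancillas can be omitted exactly when $\mathcal M\in\mathcal L_u$.

The idea behind (a)⇒(b) is that an order-independent coupling can be repeated indefinitely. The repetitions form an exchangeable sequence of the kind described by the de Finetti theorem for channels [9]. We obtain this implication as a limit of Theorem 2. Proofs are in the Supplemental Material (SM).

Condition (b) refers only to the disturbance of the systems. It puts no constraint on the readout, which may be collective. It also shows that every causally agnostic instrument gives normalized probabilities on every process matrix, including those without a definite causal order.

*Imperfect order independence—* We use a strong notion of simulation.

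**Definition 2.** An interferometer *simulates a scheme with failure probability* $\eta<1$ if it has one additional outcome, "fail", and realizes $(1-\eta)\mathcal M_o$ for every original outcome $o$.

The failure probability is then the same for every black box. On success, both the statistics and the post-measurement states are exactly those of the scheme.

**Theorem 2.** There is a constant $C(n,d)$ such that every scheme with order defect $\varepsilon$ is simulated by an interferometer with

$$
\eta\le C(n,d)\,\varepsilon^{2/3}.
$$

For $n=d=2$, there are schemes with finite-dimensional probes and arbitrarily small $\varepsilon>0$ for which every simulation has $\eta\ge\varepsilon^{2/3}/6$.

The lower bound is Example 2, and it persists for unheralded approximation in diamond norm. Example 3 shows that the dependence on $d$ cannot be removed.

Existing de Finetti theorems do not directly give this rate. The infinite [9,10] and finite [11–13] versions assume exact permutation symmetry, and local exchangeability [14] leads to a different representation. Symmetrizing $k$ repetitions costs order $k\varepsilon$, while finite de Finetti errors are of order $1/k$, which suggests only $\varepsilon^{1/2}$.

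We instead follow König and Renner [15] in conditioning on informationally complete measurements, and compare averages at all dyadic scales, in the spirit of Lepskii's adaptive estimation [16]. The drift $k\varepsilon$ at scale $k$ then multiplies a fluctuation of size about $k^{-1/2}$. The total error becomes $\varepsilon\sqrt k+1/k$, which is of order $\varepsilon^{2/3}$ at the best $k$. The same argument applies to states.

**Corollary 1.** Consider a consistent family of states on $(\mathbb C^d)^{\otimes T}$, $T\ge1$, each of which changes by at most $\kappa$ in trace norm when any two neighbouring systems are exchanged. The state of the first $n$ systems is within $C'(n,d)\kappa^{2/3}$ of a mixture of states $\rho^{\otimes n}$ in trace norm. The exponent is optimal.

*Reversible couplings—* The setting of Ref. [4] is more stable than the general one.

**Theorem 3.** Suppose that each $\Phi_i$ is conjugation by a unitary $U_i$, and that $\|[U_i^{AR},U_k^{BR}]\|\le\varepsilon\le1/2$ for all $i,k$. Then an ancilla-free interferometer simulates the scheme with

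$$
\eta\le C''(n,d)\,\varepsilon\log^{3/2}(1/\varepsilon),
$$

and with $\eta=0$ if $\varepsilon=0$. No bound $o(\varepsilon)$ is possible.

For $U_i=e^{-iH_it_i}$ one may take $\varepsilon=\max_{i,k}t_it_k\|[H_i^{AR},H_k^{BR}]\|$. The case $\varepsilon=0$ therefore recovers the operational statement of Theorem 1 of Ref. [4], now for infinite-dimensional probes as well.

The improvement arises because the matrix elements of the $U_i$ are almost commuting operators on $R$, and such operators admit approximate joint measurements [17]. We measure them in runs, where a run of length $k$ causes a drift of only $\varepsilon\sqrt k$. The lower bound is Example 4.

*Information available to the probe—* Every product instrument satisfies condition (b), so causally agnostic measurements determine the whole process matrix. The QSOST records what is seen when one of two arms is idle. In agreement with Ref. [6], other reference arms reveal more: two processes with the same QSOST can be distinguished with certainty in one run (Example 5).

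*Conclusion—* Interferometers account for every causally agnostic measurement, however noisy its couplings and however large its probe. They remain accurate under a small dependence on order, with optimal exponent $2/3$ for general couplings and $1$, up to logarithms, for unitary ones.

Three limitations remain. We have not optimized the constants, which our proof makes exponential in $n$. We do not know whether the logarithm in Theorem 3 is needed. Finally, the simulating interferometer need not have an efficient readout.

## End Matter

### Examples of noisy and imperfect probes

**Example 1 (no conserved arms).** Measure a qubit system in the computational basis. On outcome 1, reset a qubit probe to $|1\rangle$, and otherwise leave it alone. Any two such couplings commute. Input $|1\rangle$ sends every probe state to the same state, so no nontrivial decomposition into arms is preserved. Nevertheless $\mathcal M$ is a product of dephasing channels, and Theorem 1 supplies an equivalent interferometer.

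**Example 2 (optimality of $2/3$).** Let $L\ge13$ and $\gamma=2\pi/L<1/2$. The probe is a counter $s\in\mathbb Z_L$. Put $b_s=-\gamma\sin(\gamma s)$. Each region discards its input and emits a qubit, with basis $|x\rangle$ for $x=\pm1$, through the isometry

$$
|s\rangle\mapsto\sum_{x=\pm1}\sqrt{\frac{1+xb_s}{2}}\;|x\rangle|s+x\rangle .
$$

Two uses produce $|x,y\rangle|s+x+y\rangle$ with amplitude $\sqrt{P_s(x,y)}$, where

$$
P_s(x,y)=\tfrac14(1+xb_s)(1+yb_{s+x})\ge\tfrac1{16}.
$$

Reversing the order affects only the terms with $x\ne y$. For these,

$$
4\,|P_s(1,-1)-P_s(-1,1)|=|2b_s-b_{s+1}-b_{s-1}-b_s(b_{s+1}-b_{s-1})|\le3\gamma^3 .
$$

The corresponding amplitudes differ by at most $3\gamma^3/2$, and both leave the counter at $s$. The two isometries thus differ by at most $3\gamma^3/\sqrt2$ in operator norm, which gives $\varepsilon\le5\gamma^3$.

Start the counter at $s=0$ and put $c=\gamma\sin\gamma$. Then $P_0(1,-1)=P_0(-1,1)=(1+c)/4$. The output has fidelity $(1+c)/2$ with the Bell state $(|1,-1\rangle+|-1,1\rangle)/\sqrt2$.

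A channel in $\mathcal L$ maps a product input to a separable state, whose fidelity with a Bell state is at most $1/2$. Any simulation therefore satisfies $(1-\eta)(1+c)\le1$, so

$$
\eta\ge\frac{c}{1+c}\ge\frac{\gamma^2}{2}\ge\frac{\varepsilon^{2/3}}6 .
$$

Likewise, $\mathcal M$ has diamond distance at least $c$ from $\mathcal L$. The sequence of emitted qubits proves the optimality in Corollary 1.

**Example 3 (dependence on $d$).** We adapt the antisymmetric-state example of Ref. [12]. Let the probe have $f\ge4$ fermionic modes, with annihilation operators $c_k$ and projectors $P_N$ onto particle number $N$. Each region discards its input and emits a system of dimension $d=f+1$ using the Kraus operators

$$
\sqrt{1-N/f}\;|0\rangle\otimes P_N,\qquad f^{-1/2}\sum_{k=1}^f|k\rangle\otimes c_kP_N,\qquad 0\le N\le f .
$$

When both regions emit a particle, or neither does, the two orders give the same Kraus operator up to sign. When exactly one does, the weights of the two orders differ by $1/f$. Hence $\varepsilon\le2/f$.

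Starting with all modes filled, the output is antisymmetric with probability at least $1-1/f$. For separable states this probability is at most $1/2$. Thus $\eta\ge1/3$, and $C(2,d)$ grows at least as $d^{2/3}$.

**Example 4 (linear lower bound).** For a qubit system and a qubit probe, let $U$ fix $|00\rangle$ and $|11\rangle$ and rotate the span of $|10\rangle,|01\rangle$ by a small angle $\theta$. Since $\|U-1\|\le\theta$, we may take $\varepsilon=2\theta^2$.

Prepare the first system in $|\pm\rangle$, and the second system and the probe in $|0\rangle$. The second output then has $\langle\sigma_x\rangle=\mp\sin^2\theta$. Channels in $\mathcal L$ do not signal, so the failure branch must cancel this difference. This requires $(1-\eta)\sin^2\theta\le\eta$.

### Distinguishing processes with the same QSOST

**Example 5.** Example 1 of Ref. [4] gives two equally weighted ensembles with the same QSOST. In the first, $|0\rangle$ and $|1\rangle$ are rotated about the $y$ axis by $0$ and $\pi$. In the second, $|+\rangle$ and $|-\rangle$ are rotated by $-\pi/2$ and $\pi/2$.

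Apply $\sigma_z$ before the rotation in both arms. The first ensemble then always ends in $|0\rangle$, and the second in $|1\rangle$. Applying $\sigma_z$ after the rotation in only one arm gives interference terms $+1$ and $-1$, respectively.

## Supplemental Material

We write $\omega[\mathcal N]$ for the Choi state of a map, normalized to unit trace for channels. The norm $\|\cdot\|$ is the operator norm. The sets $\mathcal L$ and $\mathcal L_u$ are compact. Constants in $O(\cdot)$ depend only on $n$ and $d$, except in Sec. II, where they are absolute.

### I. Construction of the interferometer

We use the Radon–Nikodym theorem for completely positive maps [18]. If $V$ is an isometry and $\operatorname{Tr}_R[V\,\cdot\,V^\dagger]=\sum_o\mathcal N_o$ with each $\mathcal N_o$ completely positive, then some POVM $\{\Pi_o\}$ on $R$ satisfies $\mathcal N_o=\operatorname{Tr}_R[\Pi_oV\,\cdot\,V^\dagger]$.

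**Lemma 1.**

1. Every interferometer is causally agnostic and has $\mathcal M\in\mathcal L$.
2. Every instrument with $\mathcal M\in\mathcal L$ is realized by an interferometer with at most $d^{8n}$ arms.
3. If $\|\omega[\mathcal M]-\omega[\mathcal M_0]\|\le\delta$ for some $\mathcal M_0\in\mathcal L$, an interferometer simulates the instrument with $\eta\le d^{2n}\delta$.

The same statements hold for $\mathcal L_u$ and ancilla-free interferometers.

*Proof.* (1) Each coupling preserves every block $|g\rangle\langle g'|$ of the probe and, within that block, acts only on its own system. Couplings on distinct systems therefore commute. Tracing out the probe keeps the diagonal blocks, each of which carries a product channel.

(2) By Carathéodory's theorem, $\mathcal M=\sum_\lambda p_\lambda\bigotimes_i\Lambda_{\lambda,i}$ with at most $d^{4n}$ terms. Let $U_{\lambda,i}$ be a unitary dilation of $\Lambda_{\lambda,i}$ with an ancilla $E_i$ of dimension $d^2$. Let $\{W_a\}$ be the $d^4$ Weyl operators on that ancilla. Take arms $g=(\lambda,a_1,\dots,a_n)$ with

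$$
p_g=p_\lambda d^{-4n},\qquad V_{g,i}=(1\otimes W_{a_i})U_{\lambda,i}.
$$

Averaging over the Weyl operators depolarizes each ancilla, as in the quantum one-time pad [19]. Hence the isometry

$$
V=\sum_g\sqrt{p_g}\,|g\rangle_R\otimes\bigotimes_iV_{g,i}|0\rangle_{E_i}
$$

satisfies $\operatorname{Tr}_R[V\rho V^\dagger]=\mathcal M(\rho)\otimes\pi_E$, where $\pi_E$ is maximally mixed. Apply the Radon–Nikodym theorem to the maps $\rho\mapsto\mathcal M_o(\rho)\otimes\pi_E$ and discard the ancillas. If all $\Lambda_{\lambda,i}$ are unitary, the same construction works with trivial ancillas.

(3) The completely depolarizing channel $\mathcal D$ lies in $\mathcal L_u$ and has $\omega[\mathcal D]=1/d^{2n}$. Put $t=d^{2n}\delta$ and $\mathcal M'=(\mathcal M_0+t\mathcal D)/(1+t)$. The map $\mathcal M'-\mathcal M/(1+t)$ has a positive Choi operator. Assign it to "fail", and assign $\mathcal M_o/(1+t)$ to outcome $o$. This instrument sums to $\mathcal M'$, so part (2) applies, with $\eta=t/(1+t)$. ∎

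### II. Matching moments across scales

Let $Y_1,\dots,Y_m$ and $S_j,T_j,G_j$, for $0\le j\le J$, be finitely valued random vectors in $[-1,1]^D$. We write $Y(a)$ for coordinate $a$. In our applications, $S_j$, $T_j$ and $G_j$ are averages of $2^j$ further observations.

**Lemma 2.** Suppose that numbers $\tau_j\ge0$ satisfy the following for $Z\in\{S,T\}$ and all $j$, $p$ and $a$.

- (H1) $|\mathbb E[F\,(Z_j(a)-Y_p(a))]|\le\tau_j\|F\|_\infty$ for every function $F$ of the listed vectors other than $Y_p,Z_0,\dots,Z_J$.
- (H2) $\Pr(|Z_j(a)-G_j(a)|>t)\le2e^{-2^jt^2/8}+\tau_j$ for every $t>0$.

Define $G=(G_0,\dots,G_J)$ and

$$
\mu=\mathbb E[Y_1|G],\qquad r_j=8\sqrt{(J-j+1)/2^j},\qquad \delta=2^{-J}+\sum_{j=0}^Jr_j\tau_j .
$$

Then, for all $l\le m$ and all coordinates $a_1,\dots,a_l$,

$$
\mathbb E\prod_{t=1}^lY_t(a_t)=\mathbb E\prod_{t=1}^l\mu(a_t)+O(m^2\delta).
$$

*Proof.* **Step 1: concentration around $\mu$.** Fix a stream $Z$ and a coordinate, which we suppress. With $\Delta=Z_j-G_j$,

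$$
Z_j-\mu=\Delta-\mathbb E[\Delta|G]+\mathbb E[Z_j-Y_1|G].
$$

Taking $F$ in (H1) to be the sign of the last term shows that this term has $L^1$ norm at most $\tau_j$. The function $x\mapsto(|x|-r_j/2)_+$ is convex, so conditional Jensen gives

$$
\mathbb E(|Z_j-\mu|-r_j)_+\le2\,\mathbb E(|\Delta|-r_j/2)_++\tau_j .
$$

Integrating (H2), with $|\Delta|\le2$, bounds the right side by

$$
e_j:=5\tau_j+\frac{32}{2^jr_j}\,e^{-2(J-j+1)} .
$$

Since $e^{-2}<1/4$, we obtain

$$
\sum_jr_je_j\le5\sum_jr_j\tau_j+32\cdot2^{-J}\sum_j2^{-(J-j)}\le64\,\delta. \tag{S1}
$$

**Step 2: terms with two fluctuations.** Fix $p\ne q$ and coordinates $a,b$. Let $\Psi$, with $|\Psi|\le1$, be a function of $G$ and the $Y_t$ with $t\ne p,q$. Put

$$
u_{-1}=Y_p(a)-\mu(a),\qquad v_{-1}=Y_q(b)-\mu(b).
$$

We claim that

$$
\mathbb E[\Psi u_{-1}v_{-1}]=O(\delta). \tag{S2}
$$

For $j\ge0$, let $u_j$ and $v_j$ be $S_j(a)-\mu(a)$ and $T_j(b)-\mu(b)$ clipped to $[-r_j,r_j]$. By Step 1, clipping changes each by at most $e_j$ in $L^1$. Set $r_{-1}=2$ and $\tau_{-1}=e_{-1}=0$, and telescope using

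$$
u_{j-1}v_{j-1}-u_jv_j=(u_{j-1}-u_j)v_{j-1}+u_j(v_{j-1}-v_j).
$$

The factor $\Psi v_{j-1}$ is bounded by $r_{j-1}$ and involves neither $Y_p$ nor the stream $S$. Undoing the clipping and applying (H1) at scales $j-1$ and $j$ gives

$$
|\mathbb E[\Psi v_{j-1}(u_{j-1}-u_j)]|\le r_{j-1}(\tau_{j-1}+\tau_j+e_{j-1}+e_j).
$$

Similarly, $\Psi u_j$ involves neither $Y_q$ nor the stream $T$. The other term therefore obeys the same bound with $r_j$ in place of $r_{j-1}$.

The sequence $r_0,\dots,r_J$ decreases, and $r_{j-1}\le2r_j$. Summing over $j$ and using $|u_Jv_J|\le r_J^2$,

$$
|\mathbb E[\Psi u_{-1}v_{-1}]|\le r_J^2+5\sum_{j=0}^Jr_j(\tau_j+e_j).
$$

Now $r_J^2=64\cdot2^{-J}$, so (S1) proves (S2).

**Step 3: expansion.** Write $y_t=Y_t(a_t)$, $\nu_t=\mu(a_t)$ and $\xi_t=y_t-\nu_t$. Grouping terms by their first two factors $\xi$ gives

$$
\prod_ty_t-\prod_t\nu_t=\sum_p\xi_p\prod_{t\ne p}\nu_t+\sum_{p<q}\xi_p\xi_q\prod_{t<q,\;t\ne p}\nu_t\prod_{t>q}y_t .
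$$

Each term of the second sum has expectation $O(\delta)$ by (S2). In the first sum, $\xi_p$ multiplies a function $F$ of $G$ with $|F|\le1$. By the definition of $\mu$,

$$
\mathbb E[F\xi_p]=\mathbb E[F\,(Y_p(a_p)-Y_1(a_p))].
$$

Comparing both variables with $S_0(a_p)$ through (H1) bounds the modulus by $2\tau_0\le\delta$. ∎

To verify (H2) we use Hoeffding's inequality. For $k$ numbers $|c_s|\le2$ and independent uniform signs $\zeta_s$,

$$
\Pr\Big(\Big|\frac1k\sum_s\zeta_sc_s\Big|>t\Big)\le2e^{-kt^2/8}. \tag{S3}
$$

### III. Proof of Theorems 1 and 2

Let $\varepsilon>0$ be any upper bound on the order defect. We prove that

$$
\|\omega[\mathcal M]-\omega[\mathcal M_0]\|=O(\varepsilon^{2/3})\quad\text{for some }\mathcal M_0\in\mathcal L. \tag{S4}
$$

Put $\kappa=n^2\varepsilon$. We may assume $\kappa<1$, since otherwise the claim is trivial. Set $m=n+1$ and choose $J$ with $\kappa^{-2/3}\le2^J<2\kappa^{-2/3}$.

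*An auxiliary experiment.* Start the probe in $\sigma$ and repeat the couplings in rounds. In round $t$, for $i=1,\dots,n$, prepare a fresh maximally entangled pair $(t,i)$. Apply $\Phi_i$ to the probe and one half of the pair, called the output. The other half is the reference.

Measure every pair with a fixed finite informationally complete POVM $\{F_y\}$. Choose Hermitian matrices $\hat Y_y$ such that $\sum_y\operatorname{Tr}[F_yX]\hat Y_y=X$ for all $X$, and let $\hat Y_{t,i}$ be the matrix reported by pair $(t,i)$. The expectation of a tensor product of reports from distinct pairs is the reduced state of those pairs.

Let $Y_t$ list the real coordinates of $\hat Y_{t,1},\dots,\hat Y_{t,n}$, rescaled into $[-1,1]$, together with one coordinate equal to 1.

Exchanging two consecutive rounds takes $n^2$ exchanges of consecutive couplings. It therefore changes the law of all outcomes by at most $\kappa$ in $\ell^1$. By the triangle inequality, exchanging rounds at distance $h$ changes the law by at most $2h\kappa$.

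*Application of Lemma 2.* After the first $m$ rounds, run successive blocks of $3\cdot2^j$ rounds for $j=0,\dots,J$. Deal the rounds of block $j$ cyclically into three groups, and let $S_j,T_j,G_j$ be the group averages.

Every round in block $j$ lies within distance $m+6\cdot2^j$ of each round $p\le m$. Exchanging round $p$ with a round contributing to $Z_j$ leaves the function $F$ in (H1) unchanged. Averaging over these rounds proves (H1) with $\tau_j=O(2^j\kappa)$.

For (H2), match each round contributing to $Z_j$ with the round of $G_j$ in the same triple. Exchanging any subset of these matched rounds changes the law by $O(2^j\kappa)$. A uniformly random subset gives the differences independent uniform signs, so (S3) proves (H2). Consequently,

$$
\delta=2^{-J}+O\Big(\kappa\sum_j2^{j/2}\sqrt{J-j+1}\Big)=O(2^{-J}+\kappa2^{J/2})=O(\varepsilon^{2/3}).
$$

Thus, for every fixed function $P$ that is affine in each of its $l\le n+1$ arguments,

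$$
\mathbb E\,P(Y_1,\dots,Y_l)=\mathbb E\,P(\mu,\dots,\mu)+O(\varepsilon^{2/3}). \tag{S5}
$$

The matrix $\mu_i=\mathbb E[\hat Y_{1,i}|G]$ is a density matrix, because it is the state of pair $(1,i)$ conditioned on measurements of other pairs.

Move the couplings for the pairs $(1,1),(2,2),\dots,(n,n)$ to the front, preserving their order. This takes at most $n^3$ exchanges, after which their reduced state is $\omega[\mathcal M]$. Hence (S5) gives

$$
\omega[\mathcal M]=\mathbb E\bigotimes_i\hat Y_{i,i}+O(\varepsilon)=\mathbb E\bigotimes_i\mu_i+O(\varepsilon^{2/3}). \tag{S6}
$$

*Restoring trace preservation.* The $\mu_i$ need not be Choi states of channels. Their deviation is $w_i=d\operatorname{Tr}_{\rm out}\mu_i-1$.

The reference of pair $(l,i)$ is initially maximally mixed and uncorrelated with all earlier rounds. Subsequent couplings are trace preserving and touch neither that reference nor the earlier pairs. Therefore

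$$
\mathbb E\big[Q(Y_1,\dots,Y_{l-1})\,(d\operatorname{Tr}_{\rm out}\hat Y_{l,i}-1)\big]=0
$$

for every function $Q$. Apply (S5) with $Q$ a product of one coordinate from each earlier round. For every fixed polynomial $q$ of degree at most $n$, we obtain

$$
\mathbb E[q(\mu)w_i]=O(\varepsilon^{2/3}),\qquad\text{and in particular}\qquad\mathbb E\operatorname{Tr}w_i^2=O(\varepsilon^{2/3}). \tag{S7}
$$

If $\|w_i\|\le1/2$, define $\tilde\mu_i=(1+w_i)^{-1/2}\mu_i(1+w_i)^{-1/2}$, with $w_i$ acting on the reference. Otherwise put $\tilde\mu_i=1/d^2$. In both cases $\tilde\mu_i$ is the Choi state of a channel, and

$$
\tilde\mu_i=\mu_i-\tfrac12(w_i\mu_i+\mu_iw_i)+O(\|w_i\|^2).
$$

In the second case this expansion holds because every term is bounded and $\|w_i\|>1/2$.

Now expand $\bigotimes_i\tilde\mu_i-\bigotimes_i\mu_i$. The entries of its first-order part are sums of entries of the $w_i$ multiplied by polynomials of degree $n$ in $\mu$. The remainder is $O(\sum_i\|w_i\|^2)$. Both parts have expectation $O(\varepsilon^{2/3})$ by (S7). Together with (S6), this proves (S4) with $\omega[\mathcal M_0]=\mathbb E\bigotimes_i\tilde\mu_i$.

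*Completion of the proofs.* If the defect vanishes, (S4) holds for every $\varepsilon>0$, so compactness gives $\mathcal M\in\mathcal L$. This is (a)⇒(b) of Theorem 1, and Lemma 1 gives the rest of that theorem. The upper bound of Theorem 2 follows from (S4) and Lemma 1(3), or from Theorem 1 when the defect vanishes.

For Corollary 1, let each round be one system of the given sequence, and take $m=n$. The derivation of (S5) used only the bound $\kappa$ on neighbouring exchanges. It shows that the first $n$ systems are within $O(\kappa^{2/3})$ of $\mathbb E\,\mu^{\otimes n}$, where $\mu$ is now the conditional state of the first system. The case $\kappa=0$ again follows by compactness. ∎

### IV. Proof of Theorem 3

Assume $0<\varepsilon\le1/2$. Set $m=2n+2$ and choose $J$ with $1/\varepsilon\le2^J<2/\varepsilon$.

Regard each $U_i$ as a $d\times d$ matrix of operators on $R$. Let $X_1,\dots,X_D$ be the real and imaginary parts of all these entries. They are Hermitian contractions.

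Commutators of entries and their adjoints are entries of $[U_i^{AR},U_k^{BR}]$, of $[U_i^{AR},(U_k^{BR})^\dagger]$, or of their adjoints. All these operators have norm at most $\varepsilon$, so $\|[X_a,X_b]\|\le\varepsilon$.

*Weak measurements.* Put $\Theta_a=\frac12\arcsin(X_a/2)$. The power series of $\arcsin$ gives $\|[\Theta_a,\Theta_b]\|\le\varepsilon$.

To measure $X_a$ weakly, couple a fresh qubit $|0\rangle$ to the probe through $e^{-i\Theta_a\otimes\sigma_y}$ and measure $\sigma_x$. The outcomes $\pm1$ have Kraus operators

$$
k_{a,\pm}=\frac{\cos\Theta_a\pm\sin\Theta_a}{\sqrt2},\qquad k_{a,\pm}^2=\frac{1\pm X_a/2}{2}.
$$

A run of $k$ measurements of $X_b$ is the coupling $e^{-i\Theta_b\otimes\Sigma}$, where $\Sigma$ is the sum of $\sigma_y$ over its $k$ qubits. On the eigenspace $\Sigma=s$, its commutator with a single coupling for $X_a$ has norm at most $|s|\varepsilon$. Since $\|\Sigma|0\cdots0\rangle\|=\sqrt k$, moving one measurement across the whole run changes the law of all outcomes by at most $2\varepsilon\sqrt k$ in $\ell^1$. Measurements of the same $X_a$ commute exactly.

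*Application of Lemma 2.* Start from $\sigma$ and perform $m$ rounds, each measuring every $X_a$ once. Their outcomes are $Y_1,\dots,Y_m$. Then, for $j=0,\dots,J$ and each $a$, perform a run of $3\cdot2^j$ measurements of $X_a$. The averages of its three thirds define $S_j(a)$, $T_j(a)$ and $G_j(a)$.

Outcomes within a run are exchangeable, so (S3) gives (H2). Exchanging the measurement for $Y_p(a)$ with one contributing to $Z_j(a)$ requires crossing $O(1)$ single measurements and $O(1)$ runs at each scale up to $j$. Hence (H1) holds with $\tau_j=O(\varepsilon2^{j/2})$, and

$$
\delta=2^{-J}+O\Big(\varepsilon\sum_j\sqrt{J-j+1}\Big)=O\big(\varepsilon\log^{3/2}(1/\varepsilon)\big).
$$

The Kraus operators of the first $m$ rounds can be reordered at total cost $O(\varepsilon)$. Therefore

$$
\mathbb E\prod_{t=1}^lY_t(a_t)=2^{-l}\operatorname{Tr}[\sigma X_{a_1}\cdots X_{a_l}]+O(\varepsilon).
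$$

Lemma 2 now shows that the bounded random vector $x=2\mu$ satisfies

$$
\mathbb E[x(a_1)\cdots x(a_l)]=\operatorname{Tr}[\sigma X_{a_1}\cdots X_{a_l}]+O(\delta),\qquad l\le2n+2. \tag{S8}
$$

*Restoring unitarity.* Assemble the coordinates of $x$ into complex $d\times d$ matrices $u_i$, just as the $X_a$ assemble into the $U_i$. Each entry of $\omega[\mathcal M]$ is the expectation in $\sigma$ of a polynomial of degree $2n$ in the $X_a$. By (S8),

$$
\omega[\mathcal M]=\mathbb E\bigotimes_i\omega[u_i\,\cdot\,u_i^\dagger]+O(\delta).
$$

Put $w_i=u_i^\dagger u_i-1$. Since $U_i^\dagger U_i=1$ exactly, (S8) also gives $\mathbb E[q(x)w_i]=O(\delta)$ for every fixed polynomial $q$ of degree at most $2n$. In particular, $\mathbb E\operatorname{Tr}w_i^2=O(\delta)$.

Define $\tilde u_i=u_i(1+w_i)^{-1/2}$ if $\|w_i\|\le1/2$, and $\tilde u_i=1$ otherwise. This matrix is unitary, and

$$
\tilde u_i=u_i-\tfrac12u_iw_i+O(\|w_i\|^2).
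$$

Replacing every $u_i$ by $\tilde u_i$ changes the product of Choi operators by first-order terms of the form $q(x)$ times an entry of $w_i$, with $\deg q\le2n$, plus a remainder $O(\sum_i\|w_i\|^2)$. Both parts have expectation $O(\delta)$.

Thus $\omega[\mathcal M]$ is within $O(\delta)$ of the Choi state of a channel in $\mathcal L_u$, and Lemma 1(3) gives the stated bound. If the commutators vanish, letting $\varepsilon\to0$ gives $\mathcal M\in\mathcal L_u$, and Lemma 1(2) gives an exact realization. Example 4 proves the lower bound. ∎
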